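\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{An Elementary Proof of Well-posedness\\ for the Kinetic DNLS on $\mathbf{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kishimoto and Tsutsumi proved that the kinetic derivative nonlinear Schr\"odinger equation
\[ \partial_tu-i\partial_x^2u=\alpha\partial_x\big(|u|^2u\big)+\beta\partial_x\big[H(|u|^2)u\big],\qquad \alpha\in\R,\quad\beta<0, \]
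is well-posed for small data in $H^s(\T)$, $s>1/2$. Their proof uses Fourier restriction spaces that depend on the initial data.

We give a short, self-contained proof of their theorem. It uses one modified energy and the $L^2$ identity for the difference of two solutions. All multilinear estimates are made at a fixed time, by the inequalities of H\"older and Young. For small data, the argument also gives unconditional uniqueness, analyticity in $x$ at positive times, and an $H^s$ bound that is uniform in time.
\end{abstract}

\section{Introduction}

This paper is about the \emph{kinetic derivative nonlinear Schr\"odinger equation} (KDNLS) on $\T=\R/2\pi\Z$,
\begin{alignat}{2}
\partial_tu-i\partial_x^2u&=\alpha\partial_x\big(|u|^2u\big)+\beta\partial_x\big[H(|u|^2)u\big],&\qquad&t>0,\ x\in\T,\label{kdnls}\\
u(0,x)&=u_0(x),&&x\in\T.\label{ic}
\end{alignat}
Here $\alpha\in\R$, $\beta<0$, and $H$ is the Hilbert transform, whose symbol is $-i\sgn k$ with $\sgn0=0$. The equation describes Alfv\'en waves that lose energy to resonant particles \cite{MW}. This loss is visible in the law
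\begin{equation}\label{mass}
\frac{d}{dt}\|u\|_{L^2}^2=\beta\big\|D_x^{1/2}(|u|^2)\big\|_{L^2}^2,\qquad D_x:=H\partial_x=|\partial_x|.
\end{equation}

Let us review what is known. For $\beta=0$, a gauge transform and the Fourier restriction norm method give local well-posedness in $H^s$, $s\ge1/2$; see Takaoka \cite{Tak} for the line and Herr \cite{H} for the torus. For $\beta<0$, Kishimoto and Tsutsumi \cite{KT} found that the resonant part of the nonlinearity contains a parabolic term, a multiple of $\beta\|u\|_{L^2}^2D_xu$. From it they obtained well-posedness for small data in $H^s(\T)$, $s>1/2$. They later treated large data and $s>1/4$ in \cite{KTg}, by adding frequency-localized gauge transforms to their method. Continuity at the origin comes there from the short-time Fourier restriction estimates of \cite{KTs}. For the problem on the line, see also Kishimoto and Lee \cite{KL}.

The proof in \cite{KT} is a contraction argument for a renormalized equation. It takes place in an endpoint version of the dispersive-parabolic spaces of Molinet and Ribaud \cite{MR}, and it needs linear and trilinear estimates in those spaces. Both the norm and the metric depend on $u_0$, so continuous dependence requires a second set of estimates. The a priori bounds of \cite{KT20} are then used to show that a solution cannot vanish in finite time. We prove the main theorem of \cite{KT} without any of these tools.

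The numerical constants below refer to the norms fixed in Section~\ref{sec:prel}.

\begin{thm}\label{local}
Let $\alpha\in\R$, $\beta<0$ and $s>1/2$. There is $\eta=\eta(\alpha,\beta,s)>0$ such that the following statements hold for $u_0$ in the ball $B=\{u_0\in H^s(\T):\|u_0\|_{H^s}\le\eta\}$.
\begin{enumerate}
\item[\rm(i)] Existence: The problem \eqref{kdnls}--\eqref{ic} has a solution
\[ u\in C([0,1];H^s)\cap L^2((0,1);H^{s+\frac12}). \]
\item[\rm(ii)] Uniqueness: For $0<T\le1$, every solution of \eqref{kdnls}--\eqref{ic} in $C([0,T];H^s)$ equals $u$ on $[0,T]$.
\item[\rm(iii)] Continuity: The map $u_0\mapsto u$ is continuous from $B$ to $C([0,1];H^s)$.
\item[\rm(iv)] Persistence of regularity: If also $u_0\in H^{\tilde s}$ with $\tilde s>s$, then $u\in C([0,1];H^{\tilde s})$.
\item[\rm(v)] Smoothing: We have $u\in C^\infty((0,1]\times\T)$. Moreover, with $\nu=\frac{|\beta|}{16}\|u_0\|_{L^2}^2$,
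\[ \|e^{\nu tD_x}u(t)\|_{H^s}\le3\|u_0\|_{H^s},\qquad0\le t\le1. \]
\end{enumerate}
\end{thm}

This contains all of \cite[Theorem~1.1]{KT}. Uniqueness is proved there in a subspace of $C([0,T];H^s)$, and unconditional uniqueness for $s\le3/2$ is listed as open in \cite[Section~1]{KTg}. Part (ii) settles it for small data and $s>1/2$.

The idea of the proof is as follows. We subtract from $\|u\|_{H^s}^2$ the quartic term that removes all non-resonant interactions from its time derivative. The resulting energy $E$ satisfies
\begin{equation}\label{idea}
\frac{dE}{dt}\le-\big(|\beta|-C\|u\|_{H^s}^2\big)\|u\|_{L^2}^2\|u\|_{H^{s+\frac12}}^2+|\beta|\,\|u\|_{H^s}^4.
\end{equation}
The term containing $C$ is the sextic error. It still loses a derivative, and we do not try to recover that derivative. The error carries the same factor $\|u\|_{L^2}^2$ as the dissipation, so it can be absorbed however small $\|u\|_{L^2}$ is.

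Two observations lead from \eqref{idea} to the whole theorem. First, the estimates hold \emph{with the same constants} after inserting any Fourier weight $e^{\phi(|k|)}$ with $\phi$ concave, nondecreasing and $\phi(0)=0$. Slowly growing weights give (i) and (iii), polynomial weights give (iv), and the weight $e^{\nu t|k|}$ gives (v). Second, (v) bounds $\|u(t)\|_{H^{s+\theta}}$ by a multiple of $t^{-\theta}$. Since $s>1/2$, a Sobolev norm of order greater than $3/2$ is integrable in time. The $L^2$ estimate for a difference of solutions needs this regularity for only one of them, and (ii) follows. Thus we never estimate a difference in $H^s$.

The closest precedent for the method is the work of Tsugawa \cite{Tsug}. He discovered parabolic resonances in fifth order equations and exhibited them by a modified energy, at high regularity ($s\ge13$). Correction terms of this kind are standard; see \cite{CKSTT,Kw}, and \cite{KL} for KDNLS in $H^2(\R)$. From \cite{KT} we take the parabolic resonance of KDNLS, the use of interpolation to compensate for its small coefficient, and the favorable sign in the $L^2$ estimate for differences, which is used there for $s>3/2$. Time-dependent exponential weights come from Foias and Temam \cite{FT}, and slowly growing weights were used for continuous dependence by Koch and Tzvetkov \cite{KoTz}. Our uniqueness argument is an instance of the weak--strong principle; see, e.g., Dafermos \cite{D}.

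A second look at the sextic error shows that $E$ is in fact nonincreasing. This gives global existence without the $H^1$ estimate of \cite{KT20}.

\begin{thm}\label{global}
Let $\alpha\in\R$, $\beta<0$ and $s>1/2$. There is $\tilde\eta\in(0,\eta)$ such that, if $\|u_0\|_{H^s}\le\tilde\eta$, the solution in Theorem~\ref{local} extends to a solution in $C([0,\infty);H^s)\cap C^\infty((0,\infty)\times\T)$, and
\[ \sup_{t\ge0}\|u(t)\|_{H^s}\le\sqrt2\,\|u_0\|_{H^s}. \]
\end{thm}

This implies the global result of \cite{KT}, where the uniform bound is in $H^{1/(3-2s)}$ for $s<1$ and in $H^1$ for $s\ge1$.

\begin{rem}
Our argument needs small data and $s>1/2$, so it does not replace \cite{KTg}. We also do not address the supplementary results of \cite{KT} on Lipschitz dependence and on the failure of uniform continuity.
\end{rem}

Section~\ref{sec:prel} introduces the modified energy and the weights, and Section~\ref{sec:nonlinear} contains the multilinear estimates. Theorem~\ref{local} is proved in Sections~\ref{sec:local} and~\ref{sec:cont}. Section~\ref{sec:global} is needed only for Theorem~\ref{global}.

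\section{Preliminaries}\label{sec:prel}

Integrals over $\T$ are taken with respect to $dx/2\pi$, so that $f=\sum_k\hat f(k)e^{ikx}$ and $\|f\|_{L^2}=\|\hat f\|_{\ell^2}$. We write $\jb{k}=1+|k|$. For a sequence $f$ on $\Z$, put
\[ \|f\|_\sigma^2=\sum_{k\in\Z}\jb{k}^{2\sigma}|f(k)|^2,\qquad[f]_\sigma^2=\sum_{k\ne0}|k|^{2\sigma}|f(k)|^2. \]
For a function on $\T$ we set $\|f\|_\sigma=\|f\|_{H^\sigma}:=\|\hat f\|_\sigma$. The projections onto the frequencies $|k|\le N$ and $|k|>N$ are $P_{\le N}$ and $P_{>N}$.

Fix $\alpha\in\R$, $\beta<0$, $s>1/2$, and $\varepsilon\in(0,1)$ with $r:=s-\varepsilon>1/2$. By H\"older's inequality, every sequence satisfies
\begin{equation}\label{interp}
\|f\|_{\ell^1}\lesssim\|f\|_r,\qquad\|f\|_r\|f\|_\varepsilon\le\|f\|_0\|f\|_s.
\end{equation}
Implicit constants and constants $C$ may depend on $\alpha,\beta,s,\varepsilon$ and on the exponents $\sigma,\theta$ below. They never depend on a weight or on a frequency truncation. We shall only use $\sigma,\theta\in\{0,\frac12,s,s+\frac12\}$.

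\subsection{Formulation of the problem}

Let $A=\alpha+\beta H$, with symbol $\lambda(k)=\alpha-i\beta\sgn k$. This operator preserves real-valued functions, and the right side of \eqref{kdnls} is $\partial_x[A(|u|^2)u]$. Since $H^s$ is an algebra, the equation makes sense in distributions for $u\in C([0,T];H^s)$.

We work with the truncated equation
\begin{equation}\label{trunc}
\partial_tu=i\partial_x^2u+F,\qquad F:=P_{\le N}\partial_x\big[A(|u|^2)u\big],\qquad u=P_{\le N}u,
\end{equation}
which is an ordinary differential equation in finite dimensions.

For integers with $k_1-k_2+k_3-k_4=0$, write
\[ p=k_1-k_2=k_4-k_3,\qquad q=k_3-k_2=k_4-k_1,\qquad K=\max_j|k_j|. \]
Then
\begin{equation}\label{phase}
k_1^2-k_2^2+k_3^2-k_4^2=-2pq.
\end{equation}
Let $\Gamma$ be the set of such quadruples with $pq\ne0$. On $\Gamma$ we have $K\ge1$.

Let $\omega:\Z\to(0,\infty)$ be such that $m(k):=k\omega(k)$ is increasing. Define
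\begin{gather*}
M=\frac{\lambda(p)\big(m(k_4)-m(k_3)\big)}{2pq},\\
Q(u_1,u_2,u_3,u_4)=\re\sum_\Gamma M\,\hat u_1(k_1)\overline{\hat u_2(k_2)}\hat u_3(k_3)\overline{\hat u_4(k_4)}.
\end{gather*}
The modified energy, the dissipation and the sextic error are
\begin{align*}
E&=\sum_k\omega(k)|\hat u(k)|^2-Q(u,u,u,u),\\
\cD&=\sum_{k,l}|m(k)-m(l)|\,|\hat u(k)|^2|\hat u(l)|^2,\\
R&=Q(F,u,u,u)+Q(u,F,u,u)+Q(u,u,F,u)+Q(u,u,u,F).
\end{align*}

\begin{lem}\label{lem:identity}
Every solution of \eqref{trunc} satisfies $\dfrac{dE}{dt}=\beta\cD-R$.
\end{lem}

\begin{proof}
Write $U=\hat u(k_1)\overline{\hat u(k_2)}\hat u(k_3)\overline{\hat u(k_4)}$. The substitution $k_1\leftrightarrow k_2$, $k_3\leftrightarrow k_4$ conjugates $\lambda(p)U$. Summing over $k_1-k_2+k_3-k_4=0$, we therefore have
\[ \frac{d}{dt}\sum_k\omega(k)|\hat u(k)|^2=2\re\sum i\lambda(p)m(k_4)U=\sum i\lambda(p)\big(m(k_4)-m(k_3)\big)U. \]
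The terms with $p=0$ vanish. Since $m$ is increasing, the terms with $q=0$ add up to
\[ \sum_{k,l}\big(i\alpha+\beta\sgn(k-l)\big)\big(m(k)-m(l)\big)|\hat u(k)|^2|\hat u(l)|^2=\beta\cD. \]
What remains is the real number $\sum_\Gamma2ipqMU$. By \eqref{trunc} and \eqref{phase}, it equals $\frac{d}{dt}Q(u,u,u,u)-R$.
\end{proof}

\subsection{Weighted spaces}

A \emph{weight} is a function $W(\xi)=e^{\phi(|\xi|)}$ on $\R$, where $\phi\in C^1([0,\infty))$ is concave and nondecreasing, with $\phi(0)=0$. Examples are $\jb{\xi}^c$ and $e^{c|\xi|}$ for $c\ge0$. Products and dilates of weights are weights. Since $\phi$ is subadditive and nondecreasing,
\begin{equation}\label{submult}
W(k\pm l)\le W(k)W(l).
\end{equation}
We also write $W$ for the Fourier multiplier with symbol $W(k)$. We call $W$ \emph{adapted} to a function $f$ if
\[ \|Wf\|_\sigma<2\|f\|_\sigma\qquad\text{for }\sigma=0\text{ and }\sigma=s. \]

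\begin{lem}\label{lem:weight}
Let $\tilde s\ge s$, and let $\mathcal K$ be a compact subset of $H^{\tilde s}\setminus\{0\}$. There is a weight $W_0$, adapted to every $f\in\mathcal K$, such that
\begin{equation}\label{growth}
W_0(k)\jb{k}^{s-\tilde s}\to\infty\qquad(|k|\to\infty).
\end{equation}
\end{lem}

\begin{proof}
Choose integers $1\le N_1<N_2<\cdots$ with $\|P_{>N_j}f\|_{\tilde s}\le e^{-2j}$ for all $f\in\mathcal K$. The function
\[ \psi(\xi)=\sum_{j\ge1}\big(1-e^{-\xi/(2^jN_j)}\big),\qquad\xi\ge0, \]
is $C^1$ and concave, increases from $0$ to $\infty$, and satisfies $\psi(N_j)\le j-1+\sum_{l\ge j}2^{-l}\le j$. Hence $W(\xi)=\jb{\xi}^{\tilde s-s}e^{\psi(|\xi|)}$ is a weight, and
\[ \sup_{f\in\mathcal K}\|WP_{>N_j}f\|_s\le\sum_{l\ge j}e^{l+1}e^{-2l}\to0\qquad(j\to\infty). \]
For $0<\delta\le1$, the weight $W_\delta(\xi)=W(\delta\xi)$ has the growth \eqref{growth} and satisfies $1\le W_\delta\le W$. It tends to $1$ pointwise as $\delta\to0$, so $\sup_{f\in\mathcal K}\|W_\delta f-f\|_s\to0$. Any $W_\delta$ for which this supremum is less than $\min_{f\in\mathcal K}\|f\|_0$ has the required properties.
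\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

From now on we take
\[ \omega(k)=\omega_\sigma(k):=\jb{k}^{2\sigma}W(k)^2, \]
where $\sigma\ge0$ and $W$ is a weight. The corresponding quantities are denoted by $E_\sigma$, $\cD_\sigma$ and $R_\sigma$. We begin with the multiplier.

\begin{lem}\label{lem:mult}
On $\Gamma$ we have
\[ |M|\lesssim K^{2\sigma}\Big(\frac1{|p|}+\frac1{|q|}\Big)\Pi,\qquad\Pi:=\prod_{j=1}^4W(k_j). \]
\end{lem}

\begin{proof}
We must show that $|m(k_4)-m(k_3)|\lesssim(|p|+|q|)K^{2\sigma}\Pi$. By \eqref{submult}, $W(k_j)^2\le\Pi$ for each $j$, so $|m(k_j)|\lesssim K^{2\sigma+1}\Pi$. This settles the case $|p|+|q|\ge K/4$.

Suppose that $|p|+|q|<K/4$. Any two of the $k_j$ differ by at most $|p|+|q|$, so $|k_j|\ge3K/4$ for all $j$. By concavity, $\Pi\ge e^{4\phi(3K/4)}\ge e^{3\phi(K)}$. Concavity also gives $|\xi|\phi'(|\xi|)\le\phi(|\xi|)$. Thus, for real $|\xi|\le K$,
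\[ 0\le m'(\xi)\le\jb{K}^{2\sigma}\big(1+2\sigma+2\phi(K)\big)e^{2\phi(K)}\lesssim K^{2\sigma}e^{3\phi(K)}\le K^{2\sigma}\Pi. \]
Since $k_4-k_3=p$, the mean value theorem finishes the proof.
\end{proof}

For $\theta\ge0$ and nonnegative sequences, define
\begin{gather*}
\Lambda_\theta(f_1,f_2,f_3,f_4)=\sum_\Gamma K^{2\theta}\Big(\frac1{|p|}+\frac1{|q|}\Big)\prod_{j=1}^4f_j(k_j),\\
S_\theta(f)=\Lambda_\theta(g,f,f,f),\qquad\text{where}\quad g(k)=\sum_{l_1-l_2+l_3=k}f(l_1)f(l_2)f(l_3).
\end{gather*}
A cyclic shift of $(k_1,k_2,k_3,k_4)$ preserves $\Gamma$ and exchanges $|p|$ with $|q|$. Hence $\Lambda_\theta$ is invariant under cyclic shifts of its arguments.

\begin{lem}\label{lem:sum}
For $\theta\ge0$ and every nonnegative sequence $f$,
\[ \Lambda_\theta(f,f,f,f)\lesssim\|f\|_s^2[f]_\theta^2,\qquad S_\theta(f)\lesssim\|f\|_0^2\|f\|_s^2[f]_\theta^2. \]
\end{lem}

\begin{proof}
We first show that
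\begin{equation}\label{four}
\Lambda_\theta(f_1,f_2,f_3,f_4)\lesssim\sum_{\{a,b,c,d\}=\{1,2,3,4\}}[f_a]_\theta[f_b]_\theta\|f_c\|_\varepsilon\|f_d\|_\varepsilon.
\end{equation}
By symmetry it is enough to treat the term $1/|p|$. Consider the part of $\Gamma$ where $|k_a|\ge|k_b|\ge|k_c|\ge|k_d|$. There $1\le K=|k_a|\le3|k_b|$, so $k_a,k_b\ne0$ and $K^{2\theta}\lesssim|k_a|^\theta|k_b|^\theta$. Comparing $p^2$ with $\jb{k_c}\jb{k_d}$, we see that
\[ \frac1{|p|}\le\frac{\jb{k_c}^\varepsilon\jb{k_d}^\varepsilon}{|p|^{1+2\varepsilon}}+\frac1{\jb{k_c}^{1/2}\jb{k_d}^{1/2}}. \]
For the first term, fix $p$. The sum is then bounded by the product of a sum over $k_1-k_2=p$ and a sum over $k_4-k_3=p$. Apply the Cauchy--Schwarz inequality to each, and then sum $|p|^{-1-2\varepsilon}$ over $p\ne0$. For the second term, fix $k_c$ and $k_d$, and apply the Cauchy--Schwarz inequality in the one remaining variable. Then sum in $k_c$ and $k_d$, using $\sum_k\jb{k}^{-1/2}f(k)\lesssim\|f\|_\varepsilon$. Both terms contribute at most $C[f_a]_\theta[f_b]_\theta\|f_c\|_\varepsilon\|f_d\|_\varepsilon$. This proves \eqref{four} and the first assertion.

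If $l_1-l_2+l_3=k$, then $\max_j|l_j|\ge|k|/3$. Young's inequality therefore gives
\[ [g]_\theta\lesssim\|f\|_{\ell^1}^2[f]_\theta,\qquad\|g\|_\varepsilon\lesssim\|f\|_{\ell^1}^2\|f\|_\varepsilon. \]
By \eqref{four} and \eqref{interp}, $S_\theta(f)\lesssim\|f\|_r^2\|f\|_\varepsilon^2[f]_\theta^2\le\|f\|_0^2\|f\|_s^2[f]_\theta^2$.
\end{proof}

\begin{prop}\label{prop:est}
Let $u=P_{\le N}u$, let $W$ be a weight, and put $v=Wu$. For $\sigma\ge0$,
\begin{gather}
\big|E_\sigma-\|v\|_\sigma^2\big|\lesssim\|v\|_s^2\|v\|_\sigma^2,\label{estE}\\
|R_\sigma|\lesssim S_{\sigma+\frac12}(|\hat v|)\lesssim\|v\|_0^2\|v\|_s^2\|v\|_{\sigma+\frac12}^2,\label{estR}\\
\cD_\sigma\ge\|u\|_0^2\|v\|_{\sigma+\frac12}^2-\|u\|_{\frac12}^2\|v\|_\sigma^2.\label{estD}
\end{gather}
\end{prop}

\begin{proof}
Let $f=|\hat v|$. Lemma~\ref{lem:mult} gives $|Q(u,u,u,u)|\lesssim\Lambda_\sigma(f,f,f,f)$. By \eqref{submult}, we have $W(k_j)|\hat F(k_j)|\lesssim|k_j|g(k_j)\le Kg(k_j)$. Hence each of the four terms of $R_\sigma$ is bounded in modulus by $CS_{\sigma+1/2}(f)$. Now \eqref{estE} and \eqref{estR} follow from Lemma~\ref{lem:sum}.

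Since $\omega_\sigma$ is a nondecreasing function of $|k|$,
\[ |m(k)-m(l)|\ge(|k|-|l|)\,\omega_\sigma(k)=(\jb{k}-\jb{l})\,\omega_\sigma(k) \]
when $|k|\ge|l|$. When $|k|<|l|$ the same inequality is trivial. Multiplying by $|\hat u(k)|^2|\hat u(l)|^2$ and summing gives \eqref{estD}.
\end{proof}

\section{Proof of existence, uniqueness, regularity}\label{sec:local}

The following a priori estimate fixes the threshold $\eta$. It is essential that $\eta$ does not depend on the weight.

\begin{prop}\label{prop:apriori}
There is $\eta=\eta(\alpha,\beta,s)\in(0,1]$ with the following property. Let $u_0=P_{\le N}u_0\ne0$ satisfy $\|u_0\|_s\le\eta$, let $W_0$ be a weight adapted to $u_0$, and put $\nu=\frac{|\beta|}{16}\|u_0\|_0^2$. Then the solution of \eqref{trunc} with $u(0)=u_0$ exists on $[0,1]$, and $v(t)=e^{\nu tD_x}W_0u(t)$ satisfies
\begin{equation}\label{apriori}
\|v(t)\|_\sigma^2+\nu\int_0^t\|v(\tau)\|_{\sigma+\frac12}^2\,d\tau\le9\|u_0\|_\sigma^2,\qquad\sigma\in\{0,s\},\quad0\le t\le1.
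\end{equation}
\end{prop}

\begin{proof}
By continuity and the continuation theorem for ordinary differential equations, it suffices to prove \eqref{apriori} on any interval $[0,T]\subset[0,1]$ on which $u$ exists and
\begin{equation}\label{boot}
\|v(t)\|_\sigma\le4\|u_0\|_\sigma,\qquad\sigma\in\{0,s\}.
\end{equation}
Form $E_\sigma$, $\cD_\sigma$, $R_\sigma$ with the weight $W(k)=e^{\nu t|k|}W_0(k)$. If $\eta$ is small, \eqref{estE} gives
\begin{equation}\label{equiv}
\tfrac23\|v\|_\sigma^2\le E_\sigma\le\tfrac43\|v\|_\sigma^2,\qquad\sigma\in\{0,\tfrac12,s,s+\tfrac12\}.
\end{equation}
Since $|\hat u|\le|\hat v|$, both \eqref{boot} and \eqref{equiv} also hold for the weight $1$, with $u$ in place of $v$.

\medskip\noindent\textbf{Lower bound for the mass.}
Let $E^*$ be the energy with weight $1$ and $\sigma=0$. In this case $m(k)=k$, so the dissipation is at most $2\|u\|_0^2\|u\|_{1/2}^2$. Lemma~\ref{lem:identity}, \eqref{estR} and \eqref{boot} give $|dE^*/dt|\le C\eta^2\|u_0\|_0^2$. For small $\eta$, it follows that
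\begin{equation}\label{lower}
\|u(t)\|_0^2\ge\tfrac34E^*(t)\ge\tfrac34\big(\tfrac23-C\eta^2\big)\|u_0\|_0^2\ge\tfrac14\|u_0\|_0^2=\frac{4\nu}{|\beta|}.
\end{equation}

\medskip\noindent\textbf{The weighted estimate.}
Let $\sigma\in\{0,s\}$. The energy depends linearly on $\omega$, and $\partial_t\omega_\sigma=2\nu|k|\omega_\sigma=2\nu(\omega_{\sigma+1/2}-\omega_\sigma)$. Using Lemma~\ref{lem:identity}, then Proposition~\ref{prop:est} and \eqref{boot}--\eqref{lower}, we get
\begin{align*}
\frac{dE_\sigma}{dt}&=2\nu\big(E_{\sigma+\frac12}-E_\sigma\big)+\beta\cD_\sigma-R_\sigma\\
&\le\big(\tfrac83\nu-4\nu+C\eta^2\|u_0\|_0^2\big)\|v\|_{\sigma+\frac12}^2+C\eta^2\|u_0\|_\sigma^2.
\end{align*}
If $C\eta^2\le|\beta|/48$, the coefficient in the last line is at most $-\nu$. We integrate and use \eqref{equiv} and $\|v(0)\|_\sigma<2\|u_0\|_\sigma$. For small $\eta$ this gives
\[ \tfrac23\|v(t)\|_\sigma^2+\nu\int_0^t\|v\|_{\sigma+\frac12}^2\,d\tau\le\big(\tfrac{16}3+C\eta^2\big)\|u_0\|_\sigma^2\le6\|u_0\|_\sigma^2, \]
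which implies \eqref{apriori}.
\end{proof}

The next lemma requires no smallness, and it asks for extra regularity of only one solution.

\begin{lem}\label{lem:unique}
Let $u,\tilde u\in C([0,T];H^r)$ solve \eqref{kdnls} with $u(0)=\tilde u(0)$. If $u\in L^1((0,T);H^{r+1})$, then $u=\tilde u$.
\end{lem}

\begin{proof}
Put $w=\tilde u-u$ and $\rho=|\tilde u|^2-|u|^2$. Then
\[ \partial_tw=i\partial_x^2w+\partial_xG,\qquad G=A(|u|^2)w+(A\rho)\tilde u. \]
Both $G$ and $w$ lie in $C([0,T];H^{1/2})$. We may therefore sum the identities $\frac{d}{dt}|\hat w(k)|^2=2\re\big(ik\hat G(k)\overline{\hat w(k)}\big)$ over $k$, which gives
\[ \frac{d}{dt}\|w\|_0^2=-2\re\int_\T G\,\partial_x\bar w. \]
The integral denotes the pairing of $H^{1/2}$ with $H^{-1/2}$.

For smooth functions we have $2\re(\tilde u\,\partial_x\bar w)=\partial_x\rho-2\re(\bar w\,\partial_xu)$ and $-\int_\T(A\rho)\partial_x\rho=\beta\|D_x^{1/2}\rho\|_0^2$. Hence
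\begin{equation}\label{diff}
\begin{split}
-2\re\int_\T G\,\partial_x\bar w&=\beta\|D_x^{1/2}\rho\|_0^2+\int_\T|w|^2\,\partial_xA(|u|^2)\\
&\quad+2\int_\T(A\rho)\re(\bar w\,\partial_xu).
\end{split}
\end{equation}
Both sides are continuous in $(u,\tilde u)\in H^{r+1}\times H^r$. By density, \eqref{diff} holds for our solutions at almost every time.

The first term on the right is nonpositive. By \eqref{interp} and Young's inequality,
\begin{gather*}
\|\partial_xA(|u|^2)\|_{L^\infty}\lesssim\|u\|_r\|u\|_{r+1},\qquad\|\partial_xu\|_{L^\infty}\lesssim\|u\|_{r+1},\\
\|A\rho\|_0\lesssim(\|u\|_r+\|\tilde u\|_r)\|w\|_0.
\end{gather*}
Thus $\frac{d}{dt}\|w\|_0^2\le C(\|u\|_r+\|\tilde u\|_r)\|u\|_{r+1}\|w\|_0^2$ almost everywhere. Gronwall's inequality gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} except (iii)]
If $u_0=0$, we take $u=0$, and (ii) follows from Lemma~\ref{lem:unique}. Suppose that $0\ne u_0\in B\cap H^{\tilde s}$, where $\tilde s\ge s$. Let $W_0$ be any weight that is adapted to $u_0$ and satisfies \eqref{growth}. Lemma~\ref{lem:weight} provides one.

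\medskip\noindent\textbf{Existence.}
For large $N$, the weight $W_0$ is also adapted to $P_{\le N}u_0$. Let $u^N$ be the solution of \eqref{trunc} with this initial value. By Proposition~\ref{prop:apriori}, for $0\le t\le1$ it stays in the set
\[ \mathcal C=\{f:\|W_0f\|_s\le3\eta\}, \]
which is compact in $H^{\tilde s}$ by \eqref{growth}. By the equation, $\partial_tu^N$ is uniformly bounded in $H^{s-2}$. On the compact set $\mathcal C$, the identity map from the $H^{s-2}$ metric to the $H^{\tilde s}$ metric is uniformly continuous. The $u^N$ are therefore equicontinuous with values in $H^{\tilde s}$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,1];H^{\tilde s})$. Since $H^s$ is an algebra, its limit $u$ solves \eqref{kdnls}--\eqref{ic}. The numbers $\frac{|\beta|}{16}\|P_{\le N}u_0\|_0^2$ tend to $\nu>0$, so \eqref{apriori} and Fatou's lemma give
\begin{equation}\label{limit}
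\|e^{\nu tD_x}W_0u(t)\|_s^2+\nu\int_0^t\|u(\tau)\|_{s+\frac12}^2\,d\tau\le9\|u_0\|_s^2,\qquad0\le t\le1.
\end{equation}
The choice $\tilde s=s$ proves (i).

\medskip\noindent\textbf{Uniqueness.}
Since $r+1=s+(1-\varepsilon)$ and $W_0\ge1$, the bound \eqref{limit} implies
\[ \|u(t)\|_{r+1}\le3\eta\sup_k\jb{k}^{1-\varepsilon}e^{-\nu t|k|}\lesssim1+(\nu t)^{-1+\varepsilon}. \]
The right side is integrable on $(0,1)$, so Lemma~\ref{lem:unique} proves (ii).

\medskip\noindent\textbf{Regularity.}
If $\tilde s>s$, the construction gives a solution in $C([0,1];H^{\tilde s})$. By (ii) it is the solution in (i), which proves (iv). The estimate in (v) is contained in \eqref{limit}. It bounds every Sobolev norm of $u$ on $[t_0,1]$ for each $t_0>0$. By interpolation, $u\in C((0,1];H^n)$ for all $n$. The equation then gives the same property for all time derivatives of $u$, which proves (v).
\end{proof}

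\section{Continuity of the solution map}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{local} (iii)]
Let $u_{0,n}\to u_0$ in $B$, and let $u_n$ and $u$ be the corresponding solutions. If $u_0=0$, then $\sup_t\|u_n(t)\|_s\le3\|u_{0,n}\|_s\to0$ by (v).

If $u_0\ne0$, we may assume that no $u_{0,n}$ is zero. Apply Lemma~\ref{lem:weight} with $\tilde s=s$ to the compact set $\{u_0,u_{0,1},u_{0,2},\dots\}$. The construction in Section~\ref{sec:local} can be run for each $u_{0,n}$ with the resulting weight $W_0$. By uniqueness, $\|W_0u_n(t)\|_s\le3\eta$ for all $n$ and all $t\in[0,1]$.

The Arzel\`a--Ascoli argument above now shows that $\{u_n\}$ is relatively compact in $C([0,1];H^s)$. Every limit point solves \eqref{kdnls} with initial value $u_0$, and so equals $u$ by (ii). Hence $u_n\to u$ in $C([0,1];H^s)$.
\end{proof}

This completes the proof of Theorem~\ref{local}.

\section{Proof of Theorem~\ref{global}}\label{sec:global}

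In this section $W=1$ and $\sigma=s$, so $m(\xi)=\xi\jb{\xi}^{2s}$. We compare the error directly with the dissipation, by measuring frequencies from a median of the distribution $|\hat u(k)|^2$.

\begin{lem}\label{lem:median}
If $u=P_{\le N}u$, then $|R_s|\lesssim\|u\|_s^2\,\cD_s$.
\end{lem}

\begin{proof}
Choose $n\in\Z$ such that both $\sum_{k\le n}|\hat u(k)|^2$ and $\sum_{k\ge n}|\hat u(k)|^2$ are at least $\frac12\|u\|_0^2$. Put
\[ f(j)=|\hat u(n+j)|,\qquad X=\sum_j|j|\,(|n|+|j|)^{2s}f(j)^2. \]
Then $\|f\|_0=\|u\|_0$, and the choice of $n$ gives
\begin{equation}\label{median}
|n|^{2s}\|u\|_0^2\le2\|u\|_s^2,\qquad\|f\|_s\lesssim\|u\|_s+|n|^s\|u\|_0\lesssim\|u\|_s.
\end{equation}

We have $m'(\xi)\ge|\xi|^{2s}$, and $|\xi|\gtrsim|n|+|j|$ on at least a quarter of the interval between $n$ and $n+j$. Hence $|m(n+j)-m(n)|\gtrsim|j|(|n|+|j|)^{2s}$. In the sum defining $\cD_s$, keep only the pairs with $k<n\le l$ or $l\le n<k$. This gives
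\begin{equation}\label{DX}
\cD_s\ge\tfrac12\|u\|_0^2\sum_k|m(k)-m(n)|\,|\hat u(k)|^2\gtrsim\|u\|_0^2X.
\end{equation}

Next, translate all frequencies in $S_{s+1/2}(|\hat u|)$ by $n$. This preserves $\Gamma$, $p$, $q$ and the relation $l_1-l_2+l_3=k$, and it changes $K$ by at most $|n|$. By \eqref{estR} and Lemma~\ref{lem:sum},
\begin{align*}
|R_s|&\lesssim S_{s+\frac12}(f)+|n|^{2s+1}S_0(f)\\
&\lesssim\|u\|_0^2\Big(\|f\|_s^2[f]_{s+\frac12}^2+|n|^{2s+1}\|f\|_s^2[f]_0^2\Big).
\end{align*}
By \eqref{median}, the first term in parentheses is at most $C\|u\|_s^2X$. For the second, note that
\[ \|f\|_s[f]_0\lesssim\big(\|f\|_0+[f]_s\big)[f]_0\le2\|u\|_0[f]_s, \]
and that $|n|[f]_s^2\le X$ because $2s\ge1$. The second term is thus at most
\[ C\big(|n|^{2s}\|u\|_0^2\big)\big(|n|[f]_s^2\big)\lesssim\|u\|_s^2X. \]
Together with \eqref{DX}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
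By Lemma~\ref{lem:mult} and \eqref{four}, $E_s$ is a continuous function on $H^s$, and \eqref{estE} holds there. Choose $\tilde\eta\le\eta/2$ so small that $\|u\|_s\le6\tilde\eta$ implies
\[ \tfrac23\|u\|_s^2\le E_s(u)\le\tfrac43\|u\|_s^2, \]
and also $|R_s|\le|\beta|\cD_s$ when $u=P_{\le N}u$. The latter is possible by Lemma~\ref{lem:median}.

Suppose first that $\|u_0\|_s\le2\tilde\eta$. The approximations $u^N$ of Section~\ref{sec:local} satisfy $\|u^N(t)\|_s\le6\tilde\eta$ on $[0,1]$, so $E_s(u^N(t))$ is nonincreasing by Lemma~\ref{lem:identity}. Both properties pass to the limit $u$.

Now let $\|u_0\|_s\le\tilde\eta$, and suppose that $u$ has been constructed on $[0,j]$ with these two properties. Then
\[ \|u(t)\|_s^2\le\tfrac32E_s(u(t))\le\tfrac32E_s(u_0)\le2\|u_0\|_s^2,\qquad0\le t\le j. \]
In particular $\|u(j)\|_s\le2\tilde\eta$, so the previous paragraph extends $u$ to $[0,j+1]$ with the same properties. By induction, $u$ is global and satisfies the stated bound. Finally, parts (ii) and (v) of Theorem~\ref{local}, applied from each initial time $t_0\ge0$, show that $u$ is smooth for $t>0$.
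\end{proof}

\end{document}
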